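# A sharp gap theorem for varieties connected by curves, and webs of non-maximal rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $m$ general points of a variety $X$ of dimension $n\ge3$ are joined by a curve of degree $q$. We find the exact dimension of the span of $X$ beyond which the curves must be, birationally, the linear sections of a variety of minimal degree. For $m=2$ this answers Trépreau's question on projections of Veronese varieties, and shows that $\deg X>\frac34q^n$ forces the curves to be birationally the lines of $\mathbb P^n$. We deduce a sharp algebraization theorem for semi-extremal webs whose rank need not be maximal. We also determine all numerical types in codimension at least two for which maximal rank implies classical algebraizability.

## 1. Introduction

We work over $\mathbb C$. Throughout,
$$r\ge2,\qquad k\ge1,\qquad n=r+1,\qquad m=k+1.$$
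An irreducible family $\Sigma$ of integral curves on a projective $n$-fold $X$ is **$m$-connecting** if $m$ general points of $X$ lie on a member. The curves may be singular and of any genus.

The basic example is the family of sections, by $k$-planes, of an $n$-fold $X_0\subset\mathbb P^{r+k}$ of minimal degree $k$. We call $\Sigma$ **standard** if a birational map $X_0\dashrightarrow X$ from such a variety carries the general section to the general member of $\Sigma$. For $m=2$, this means that $\Sigma$ is birationally the family of lines in $\mathbb P^n$.

Define the Castelnuovo–Harris numbers $\pi(q)$ by
$$\sum_{q\ge0}\pi(q)z^q=\frac1{(1-z)^2(1-z^k)^r}.$$

### Previous results

If a nondegenerate $X\subset\mathbb P^N$ has an $m$-connecting family of degree $q\ge k$, then $N+1\le\pi(q)$ [PT1]. The varieties attaining equality form the class $\mathcal X_{n,m}(q)$.

For $m=2$ they are the Veronese varieties. This is Bompiani's theorem [Bo], strengthened by Trépreau [T]; see also [PR]. Pirio and Trépreau [PT1] proved that all members of $\mathcal X_{n,m}(q)$ are standard, except possibly when $m\ge3$ and $q=2m-3$. In that case non-standard members were known for $m=3,4$, and for $n=3$, $m=5,6$ [PT1, PR, P]. Their existence in general was left open.

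Less was known below the maximum. For varieties in which two general points lie on a rational normal curve of degree $q$, Trépreau [T, §1.2] asked:

> What is the least integer $M_{n,q}$ such that $N\ge M_{n,q}$ forces $X$ to be a projection of a Veronese variety of order $q$?

For smooth $X$ and $q=2$ there are classifications by Ionescu–Russo [IR] and Han [H]. Trépreau's motivation was to extend the algebraization theorem of [PT2] to webs of non-maximal rank.

### New results

Put $p=3$ if $k=1$ and $p=2$ if $k\ge2$. Set $h=pk$ and define $G(q)$ by
$$\sum_{q\ge0}G(q)z^q=\frac{1-z^h}{(1-z)^2(1-z^k)^{r-1}(1-z^{k+1})(1-z^{h-1})}.\tag{1}$$

**Theorem A.** *Let $X$ be a smooth projective $n$-fold, $\Sigma$ an $m$-connecting family, and $L$ a line bundle of degree $q\ge0$ on its members. If $h^0(X,L)>G(q)$, then $\Sigma$ is standard. In particular, $X$ and the curves are rational.*

By resolution of singularities, the same conclusion holds for any nondegenerate $X\subset\mathbb P^N$ with an $m$-connecting family of degree $q$, provided $N\ge G(q)$. This bound is sharp.

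**Theorem B.** *For every $q\ge k+1$ there is an $n$-fold $Y_q$ spanning $\mathbb P^{G(q)-1}$ with a non-standard $m$-connecting family of rational normal curves of degree $q$.*

*If $q\ge h-1$, there is no dominant map $\phi:X_0\dashrightarrow Y_q$, with $X_0\subset\mathbb P^{r+k}$ an $n$-fold of minimal degree, for which $\phi^*\mathcal O(1)$ has degree at most $q$ on the general curve section.*

**Corollary 1 (Trépreau's question).** *For $n\ge3$ and $q\ge2$, the integer $M_{n,q}$ is the coefficient of $z^q$ in*
$$\frac{1-z^3}{(1-z)^n(1-z^2)^2}.$$

Indeed, a birational map $\mathbb P^n\dashrightarrow X$ taking general lines to curves of degree $q$ is given by forms of degree $q$, whereas $Y_q$ has no parametrization by such forms. For example, $M_{n,2}=\binom{n+1}2+2$, and $M_{3,q}=8,15,27,42,64$ for $q=2,\dots,6$.

For nef $L$, the known degree bound is $L^n\le q^n/k^r$ [PR]. Applying Theorem A to high powers of $L$ gives a gap below it.

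**Corollary 2.** *The family $\Sigma$ is standard if*
$$\operatorname{vol}(L)>\tfrac34\,q^n\quad(k=1),\qquad \operatorname{vol}(L)>\frac{2k^2}{(k+1)(2k-1)}\cdot\frac{q^n}{k^r}\quad(k\ge2).$$
*These constants are optimal in every dimension $n\ge3$.*

Optimality is proved in §6. Subtracting the two generating series gives
$$\sum_q\bigl(\pi(q)-G(q)\bigr)z^q=\frac{z^k+\dots+z^{h-2}}{(1-z^k)^r(1-z^{k+1})(1-z^{h-1})}.\tag{2}$$
Thus $G(q)\le\pi(q)$, and
$$G(q)=\pi(q)\iff q<k,\ \text{ or }\ k\ge2\text{ and }q=2k-1.\tag{3}$$
So Theorem A contains, for $n\ge3$, the theorems of Bompiani and Pirio–Trépreau quoted above. Its proof uses neither. The exceptional degree $2m-3$ is the only degree $q\ge k$ at which the gap closes, and Theorem B then gives:

**Corollary 3.** *The class $\mathcal X_{n,m}(2m-3)$ has a non-standard member for all $n,m\ge3$.*

We do not classify these members.

### Webs

A *$d$-web of type $(r,m)$* consists of $d$ foliations of codimension $r$ on a germ $(U,x_0)$ of dimension $rm$, any $m$ of which have independent conormal spaces. An *abelian relation* is a $d$-tuple of $r$-forms with sum zero, the $j$-th being pulled back from the $j$-th leaf space. The *rank* is the dimension of the space of abelian relations.

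Put $q=d-rk-2$. Chern and Griffiths [CG] proved the sharp bound $\pi(q)$ for the rank. The rank is zero if $q<0$.

Let $\mathbb G$ be the Grassmannian of $k$-planes in $\mathbb P^{r+k}$. A web is *Grassmannian* if it is isomorphic to the web on $\mathbb G$ defined by incidence with $d$ germs of $r$-folds transverse to a given $k$-plane. It is *algebraic Grassmannian* if these germs lie on a projective $r$-fold of degree $d$.

Following [PT2], a web is *semi-extremal* if $q\ge k$ and it has $(q+1)+r(q-k+1)$ abelian relations with independent $1$-jets at $x_0$. Webs of maximal rank with $q\ge k$ are semi-extremal. Pirio and Trépreau proved that they are algebraic Grassmannian unless $k\ge2$ and $q=2k-1$. They note that they cannot conclude without maximal rank, even for $m=2$ [PT2, §1.4].

**Theorem C.**

*(a) A semi-extremal web of rank greater than $G(q)$ is algebraic Grassmannian near a general point.*

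*(b) For every $q\ge0$ there is a web of rank exactly $G(q)$ which is not Grassmannian near any point. It is semi-extremal if $q\ge h-1$.*

Together with (3), this gives:

**Corollary 4.** *Let $q\ge0$. All $d$-webs of type $(r,m)$ and maximal rank are algebraic Grassmannian near a general point if and only if $q\ge m-1$ and either $m=2$ or $q\ne2m-3$.*

The "if" part is due to [PT2]. Counterexamples were known in codimension two with $q=0$ (see [Go]), and for the values of $(r,m)$ with $q=2m-3$ mentioned above [P]. The range $0\le q<m-1$ is stated as open in [PT2, §1.4].

### Method

We try to build a smooth formal surface along a general curve in each normal direction. If there is an obstruction, a weighted filtration gives $h^0(L)\le G(q)$. If there is none, the surfaces force a flat projective structure on a blow-up of $X$.

The thickenings in §3 are the primitive multiple structures of Bănică–Forster [BF]. Weighted filtrations along rational curves were used by Li–Miao [LM] for a different volume gap. The reduction from $m$ points to two adapts the osculating projections of [PT1].

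## 2. The normal bundle

Write $a_+=\max(a,0)$. For positive integers $a=(a_1,\dots,a_r)$,
$$\sum_{q\ge0}\ \sum_{\alpha\in\mathbb N^r}(q+1-\alpha\cdot a)_+\,z^q=\frac1{(1-z)^2\prod_i(1-z^{a_i})}.\tag{4}$$
Let $A(q)$ be the coefficient for $a=(k+1,k,\dots,k)$. Let $G_{h'}(q)$ be defined by (1) with $h'$ in place of $h$. The coefficient of $z^l$ in
$$\frac{1-z^{h'}}{(1-z)^2(1-z^{h'-1})}$$
is $l+1+\lfloor l/(h'-1)\rfloor$. Therefore
$$A(q)\le G_{h'}(q)\le G(q)\qquad(h'\ge h).\tag{5}$$

**Lemma 2.1.** *Let $\Sigma$ be $m$-connecting on a smooth projective $n$-fold $X$, and let $L$ have degree $q$ on its members. Then $h^0(L)\le\pi(q)$. If $h^0(L)>A(q)$, the general member is a smooth rational curve with normal bundle $\mathcal O(k)^r$.*

*Proof.* Let $f:C\to X$ be the normalization of a general member, and let $\mathcal N$ be $f^*T_X/T_C$ modulo torsion. Filter sections of $L$ by their order along $f(C)$. The leading term of a section of order $j$ is a section of $f^*(L\otimes S^j\Omega_X)$. It lies generically, hence everywhere, in the subbundle $f^*L\otimes S^j\mathcal N^*$. Thus
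$$h^0(L)\le\sum_{j\ge0}h^0(C,f^*L\otimes S^j\mathcal N^*).$$

By generic smoothness of the $m$-point evaluation map, $H^0(\mathcal N)$ surjects onto the sum of the fibres at $m$ general points (compare [CLM, Lemma 1.1]). So for a general effective divisor $D$ of degree $k$, the bundle $\mathcal N(-D)$ is generically generated by sections. This gives an injection $\mathcal N^*\subset\mathcal O(-D)^r$. A line bundle of degree $e$ has at most $(e+1)_+$ independent sections, so (4) gives $h^0(L)\le\pi(q)$.

If the injection is not an isomorphism, its image lies in a subsheaf of colength one. After a constant change of basis, this subsheaf is $\mathcal O(-D-x)\oplus\mathcal O(-D)^{r-1}$. Then $h^0(L)\le A(q)$.

Suppose that $h^0(L)>A(q)$. Then $\mathcal N\cong\mathcal O(D)^r$ for every general $D$. Taking determinants gives $rx\sim rx'$ for general $x,x'\in C$. Hence $C\cong\mathbb P^1$ and $f^*T_X$ is ample.

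Since $n\ge3$, a general deformation of $f$ is an embedding [K, II.3.14]. Apply the preceding argument to the family $\Sigma'$ of all deformations. Its general member has normal bundle $\mathcal O(k)^r$, so $\dim\Sigma'=rm$. Every $m$-connecting family has dimension at least $rm$. Hence $\Sigma$ is dense in $\Sigma'$. ∎

## 3. Formal surfaces

Let $C\subset X$ be a smooth rational curve with ideal $I$ and normal bundle $\mathcal O(k)\otimes\mathbb C^r$. A *direction* is a subbundle $\mathcal O(k)\otimes e$, with $e\in\mathbb P^{r-1}$.

A *strip of order $j\ge1$* is an ideal $J$ such that, in suitable local analytic coordinates $(t,u,y_1,\dots,y_{r-1})$,
$$I=(u,y),\qquad J=(u^{j+1},y).$$
It has direction $e$ if its image in $I/I^2$ is $\mathcal O(-k)\otimes e^\perp$. There is exactly one strip of order one in each direction.

A *formal surface* is a sequence of strips $J_j$ of all orders, with $J_j=J_{j+1}+I^{j+1}$. Locally it is given by a formal equation $y=\sum_{i\ge2}c_i(t)u^i$.

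**Proposition 3.1.** *There is at most one formal surface along $C$ in each direction. If $L\cdot C=q$ and $h^0(L)>G(q)$, there is one in every direction.*

*Proof.* Let $J$ be a strip of order $j$ and direction $e$. The sheaf $\mathcal E=J/IJ$ is a vector bundle on $C$, with local basis $u^{j+1},y_1,\dots,y_{r-1}$. The map to $I/I^2$ gives an exact sequence
$$0\to\mathcal O(-(j+1)k)\to\mathcal E\to\mathcal O(-k)^{r-1}\to0.\tag{6}$$

Extensions of $J$ to order $j+1$ correspond to splittings of (6). Indeed, a complement to the subbundle has a local basis $y_i'=y_i+c_i(t)u^{j+1}$, and its preimage in $J$ is $(u^{j+2},y')$. Conversely, an extension $J'$ gives the complement $J'/IJ$. A splitting is unique if it exists, because $H^0(\mathcal O(-jk))=0$. This proves uniqueness.

It remains to show that $h^0(L)\le G(q)$ if (6) does not split.

*The splitting type.* Write $\mathcal E=\bigoplus\mathcal O(-a_i)$ and $h'=(j+1)k$. By (6),
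$$a_i\ge k,\qquad\sum(a_i-k)=jk.$$
At least two of the $a_i$ exceed $k$. Otherwise $h^0(\mathcal E(k))=r-1$, so the injection $H^0(\mathcal E(k))\to H^0(\mathcal O^{r-1})$ is bijective and splits (6).

In particular $jk\ge2$, and so $h'\ge h$. Moreover, $a$ is majorized by
$$a^*=(h'-1,\ k+1,\ k,\dots,k).$$
Equivalently, $a$ is a convex combination of permutations of $a^*$.

*The filtration.* Put
$$F^\nu=\sum_{b+(j+1)c\ge\nu}I^bJ^c.$$
Locally, $F^\nu$ is generated by the monomials of weight at least $\nu$, where $u$ has weight $1$ and each $y_i$ has weight $j+1$. Thus $F^1/F^2=\mathcal O(-k)$ and $F^{j+1}/F^{j+2}=\mathcal E$.

Write $\nu=(j+1)i+\epsilon$ with $0\le\epsilon\le j$. Comparing monomial bases shows that multiplication induces an isomorphism
$$\mathcal O(-\epsilon k)\otimes S^i\mathcal E\ \cong\ F^\nu/F^{\nu+1}.$$
The filtration is separated, so
$$h^0(L)\le\sum_{\epsilon=0}^j\ \sum_{\alpha\in\mathbb N^r}(q+1-\epsilon k-\alpha\cdot a)_+.$$
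The right side is a symmetric convex function of $a\in\mathbb R_{>0}^r$. It is therefore at most its value at $a^*$. By (4) and the identity $\sum_{\epsilon=0}^jz^{\epsilon k}=(1-z^{h'})/(1-z^k)$, that value is $G_{h'}(q)$. Now apply (5). ∎

## 4. Formal surfaces imply flatness

We use Weyl's theorem [W]: in dimension at least three, a torsion-free connection whose curvature has zero trace-free part admits local coordinates in which its geodesics are lines. This holds in the holomorphic category.

**Proposition 4.1.** *Let $C$ be a smooth rational curve with normal bundle $\mathcal O(1)^r$ in a complex $n$-fold. Suppose that every small deformation of $C$ has a formal surface in every direction. Then a neighbourhood of $C$ is biholomorphic to a neighbourhood of a line in $\mathbb P^n$, and the small deformations of $C$ correspond to lines.*

*Proof.* **Step 1: a differential equation.** The deformations of $C$ form a manifold with tangent space $H^0(\mathcal O(1)^r)$. This space maps isomorphically to the $1$-jets at any point. So, in local coordinates $(t,y)\in\mathbb C\times\mathbb C^r$ with $C=\{y=0\}$, the deformations are the solutions of a holomorphic system
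$$y''=F(t,y,y'),$$
defined for small $y$ and $y'$.

Take a deformation $C'$ and a formal surface $S$ along it. Parametrize $S$ locally by $y=\sigma(t,u)$, a formal series in $u$, with $C'=\{u=0\}$.

The normal bundle of $C'$ in $S$ is $\mathcal O(1)$, and $H^1(\mathcal O(1))=0$. Hence $C'$ has a formal deformation inside $S$, over $\mathbb C[[a,b]]$, with tangent space $H^0(\mathcal O(1))$. Write it as $u=\theta(t,a,b)$. A section of $\mathcal O(1)$ is determined by its $1$-jet, so $(u,\lambda)=(\theta,\theta_t)$ can replace $(a,b)$ as formal coordinates.

This is also a deformation of $C'$ in the ambient manifold, so it satisfies the differential equation. Therefore
$$F(t,\sigma,\sigma_t+\lambda\sigma_u)\equiv\sigma_{tt}+2\lambda\sigma_{tu}+\lambda^2\sigma_{uu}\pmod{\sigma_u}\tag{7}$$
as formal series in $u,\lambda$.

**Step 2: the curves are geodesics** (compare Fels [F]). Let $D$ denote differentiation in $y'$. Set $u=0$ in (7) and take the coefficient of $\lambda^3$. Since $C'$ and the direction are arbitrary,
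$$D^3F(e,e,e)\in\mathbb Ce\qquad\text{for all }e\in\mathbb C^r.$$
Thus $D^3F(e,e,e)=Q(e)e$, where $Q$ is a quadratic form depending holomorphically on $(t,y,y')$.

Differentiating gives $D^4F(e,e,e,e')\in\mathbb Ce$ for every $e'$. In particular $D^4F(e,e,e,e)=c(e)e$ for a cubic form $c$. Differentiating this identity with respect to $e$, in the direction $e'$, gives $c(e)e'\in\mathbb Ce$. Since $r\ge2$, we get $c=0$ and $D^4F=0$. Hence
$$F=F_{\le2}(t,y,y')+\tfrac16Q_{t,y}(y')\,y',$$
where $F_{\le2}$ has degree at most two in $y'$.

With $\xi=(1,y')$, define symmetric Christoffel symbols by $\Gamma^0(\xi,\xi)=Q/6$ and $\Gamma^i(\xi,\xi)=-F^i_{\le2}$. Our system is the equation of unparametrized geodesics of this torsion-free connection.

**Step 3: the connection is projectively flat.** Equation (7) says that the second fundamental form of $S$ vanishes. So the curvature satisfies
$$R(\xi,\eta)\xi\wedge\xi\wedge\eta=0.$$
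At each point this holds for an open set of $\xi$ and all $\eta$, hence identically.

For fixed $\xi\neq0$, the map $\eta\mapsto R(\xi,\eta)\xi$ therefore induces a scalar on the quotient of the tangent space by $\mathbb C\xi$. Taking the trace shows that this scalar is a quadratic form $\alpha(\xi)$. Thus
$$R(\xi,\eta)\xi=\alpha(\xi)\eta+\beta(\xi,\eta)\xi$$
with $\beta$ bilinear.

Let $T(\xi,\eta,\zeta)=R(\xi,\eta)\zeta+R(\zeta,\eta)\xi$ be the polarization. The first Bianchi identity gives
$$3R(\xi,\eta)\zeta=T(\xi,\eta,\zeta)-T(\eta,\xi,\zeta).$$
So $R(\xi,\eta)\zeta$ is a combination of $\xi,\eta,\zeta$ with bilinear coefficients. Its trace-free part vanishes, and Weyl's theorem applies.

**Step 4: developing.** We now have charts to $\mathbb P^n$, near each point of $C$, which send the deformations of $C$ to lines. A transition map sends an open set of lines to lines. By analytic continuation it does so for all line germs, and so it is projective.

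Since $C$ is simply connected, the charts can be adjusted to glue to a local biholomorphism on a neighbourhood of $C$. Its restriction to $C$ is an unramified map onto a line, hence injective. It is then injective on a smaller neighbourhood. ∎

## 5. Proof of Theorem A

Assume $h^0(L)>G(q)$. By Lemma 2.1 and (3), $q\ge k$. Call a smooth rational curve *good* if it has normal bundle $\mathcal O(k)^r$ and $L$-degree $q$. The general member of $\Sigma$ is good by Lemma 2.1 and (5). Small deformations of good curves are good.

**Proposition 5.1.** *Let $C$ be good, and let $\mathbf x=(x_1,\dots,x_{k-1})$ be distinct points of $C$. Let $\beta:\widetilde X\to X$ be their blow-up, and $\widetilde C$ the strict transform of $C$. There is a birational map $\psi:\mathbb P^n\dashrightarrow\widetilde X$ which is an isomorphism from a Zariski neighbourhood of a line $\ell$ onto one of $\widetilde C=\psi(\ell)$.*

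*Proof.* The normal bundle of $\widetilde C$ is $\mathcal N_C(-\sum x_i)\cong\mathcal O(1)^r$, so directions along $C$ and $\widetilde C$ correspond. Small deformations of $\widetilde C$ are strict transforms of good curves.

Formal surfaces lift to the blow-up. In the chart $u=t\tilde u$, $y=t\tilde y$, the equation $y=\sum c_i(t)u^i$ becomes $\tilde y=\sum c_i(t)t^{i-1}\tilde u^i$.

Propositions 3.1 and 4.1 now give a biholomorphism $\psi$ from a neighbourhood of a line $\ell$ to a neighbourhood of $\widetilde C$. A meromorphic function on a connected neighbourhood of a line in $\mathbb P^n$ is rational [Ba]. So $\psi$ extends to a dominant rational map, étale along $\ell$. By Zariski's main theorem, it suffices to prove $\deg\psi=1$.

Put $\rho_i=\lfloor(q-i)/k\rfloor$ for $0\le i<k$, and $\rho=\rho_0$. Then
$$\sum_{i=0}^{k-1}(\rho_i+1)=q+1,\qquad\sum_{i=0}^{k-1}\binom{n+\rho_i}n=\pi(q).$$
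The second identity follows by writing the series of $\pi$ as $(1+z+\dots+z^{k-1})^2/(1-z^k)^{n+1}$.

Let $E_i$ be the exceptional divisors, and put $\widetilde L=\beta^*L-\sum_{i=1}^{k-1}(\rho_i+1)E_i$. This has degree $\rho$ on $\widetilde C$. Pullback by $\psi$ therefore identifies $H^0(\widetilde L)$ with a space $W$ of forms of degree $\rho$ in variables $Z_0,\dots,Z_n$. Counting conditions at the $x_i$ gives
$$\dim W>\binom{n+\rho}n-\bigl(\pi(q)-G(q)\bigr).\tag{8}$$

Suppose $\deg\psi\ge2$. Choose two distinct points with the same image, at both of which $\psi$ is étale. Every nonzero form in $W$ has the same multiplicity at these points. Take them to be the first two coordinate points. Then every such form has the same degree in $Z_0$ as in $Z_1$.

Consequently, in its lexicographic leading monomial, the exponent of $Z_0$ is at least that of $Z_1$. So the codimension of $W$ is at least the number $\delta(q)$ of monomials of degree $\rho$ which violate this inequality. Counted by degree, the violating monomials have series $z/((1-z)^n(1-z^2))$. Since $\rho=\lfloor q/k\rfloor$,
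$$\sum_q\delta(q)z^q=\frac{z^k}{(1-z)(1-z^k)^r(1-z^{2k})}.$$

Subtract (2) from this series. For $k=1$ the result is $z^2/((1-z)^r(1-z^2)^2)$. For $k\ge2$ it is
$$\frac{z^{2k-1}(1-z^k)+z^{2k}(1-z^{2k-1})}{(1-z^k)^r(1-z^{2k})(1-z^{k+1})(1-z^{2k-1})}.$$
Both have nonnegative coefficients; in the second, cancel one factor in each summand. Thus $\delta(q)\ge\pi(q)-G(q)$, contradicting (8). ∎

For $k=1$ this proves Theorem A. Assume from now on that $k\ge2$.

**A divisor of degree $k$.** Take $\mathbf x\in X^{k-1}$ general, a good member $C$ of $\Sigma$ through it, and $\psi$ as above. Choose a general hyperplane $\Pi$ close to one containing $\ell$. After replacing $\ell$ by a nearby line, and $C$ by the corresponding good curve, we may assume $\ell\subset\Pi$.

The birational transform $\widetilde D$ of $\Pi$ is a member of the mobile linear system defining $\psi^{-1}$. Put $D=\beta(\widetilde D)$. We claim that $D$ is smooth at each $x_i$.

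By uniqueness in Proposition 3.1, applied on $\widetilde X$, the plane through $\ell$ in direction $e$ has as its completion the lift of the formal surface along $C$ in direction $e$. Its transform in $X$ is therefore the Zariski closure $S_e$ of that formal surface. In particular $S_e$ depends only on $C$ and $e$, and not on $\mathbf x$. The divisor $D$ is the closure of the union of the $S_e$, for $e$ in a hyperplane of $\mathbb P^{r-1}$.

Apply Proposition 5.1 to $C$ and a tuple $\mathbf x'\subset C$ disjoint from $\mathbf x$. The description just given shows that $D$ is also the transform of a hyperplane under the new map. That map identifies a neighbourhood of each $x_i$ with an open subset of $\mathbb P^n$. This proves the claim.

Thus $\widetilde D=\beta^*D-\sum E_i$. The line bundle $H=\mathcal O(D)$ satisfies
$$H\cdot C=k,\qquad h^0(H\otimes I_{\mathbf x})\ge n+1,$$
and $|H|$ defines a map which is birational onto its image.

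**The variety of minimal degree.** Since $X$ is rational, $\operatorname{Pic}X$ is countable. So one class $H$ occurs for a Zariski dense set of tuples $\mathbf x$. General points impose independent conditions on a linear system as long as sections remain. Hence
$$h^0(H)\ge(n+1)+(k-1)=r+k+1=\pi(k).$$
Equality holds by Lemma 2.1. So $|H|$ maps $X$ birationally onto a nondegenerate $n$-fold $X_0\subset\mathbb P^{r+k}$.

A general member of $\Sigma$ maps to an integral curve of degree at most $k$ through $k+1$ general points of $X_0$. This curve must have degree $k$ and lie in the $k$-plane which these points span.

By Bertini's theorem, a general $k$-plane cuts $X_0$ in an integral curve which spans it. It follows that $k+1$ general points of $X_0$ span a general $k$-plane, and that our curve is the entire section. Thus $\deg X_0=k$ and $\Sigma$ is standard. ∎

## 6. The extremal varieties

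Put $b=h-k-1\ge1$, and consider the graded domain
$$R=\mathbb C[s,t,u,y_1,\dots,y_{r-2},v,w]\big/(sw-t^bv+u^p),$$
where
$$\deg s=\deg t=1,\quad\deg u=\deg y_i=k,\quad\deg v=k+1,\quad\deg w=h-1.$$
Its Hilbert series is (1). Setting $s=1$ and $w=t^bv-u^p$ identifies $R_q$ with a space $V_q$ of polynomials on $\mathbb C^n$, in the coordinates $(t,u,y,v)$. Thus $\dim V_q=G(q)$.

Let $\mathcal M\cong\mathbb C^{rm}$ be the space of polynomial curves $t\mapsto(t,u(t),y(t),v(t))$ satisfying
$$u(t)=\sum_{i=0}^ku_it^i,\qquad\deg y_i(t)\le k,\qquad v(t)=u_k^p\,t^{k+1}+\sum_{i=0}^kv_it^i.\tag{9}$$
For $k=1$ these solve $u''=y''=0$, $v''=2(u')^3$, a system known from the study of submaximal symmetry [CDT].

The leading coefficient in (9) is exactly the condition for $w(t)$ to have degree at most $h-1$. Hence $V_q$ restricts on each curve to the space of all polynomials of degree at most $q$. By Lagrange interpolation, any $m$ points with distinct $t$-coordinates lie on a unique curve of $\mathcal M$.

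Write $\operatorname{ev}_t=(u(t),y(t),v(t)):\mathcal M\to\mathbb C^r$. The forms
$$du(t),\qquad dy_i(t),\qquad dv(t)-p\,u_k^{p-1}t\,du(t)\tag{10}$$
on $\mathcal M$ have degree at most $k$ in $t$. They identify each tangent space of $\mathcal M$ with $H^0(\mathcal O(k)^r)$.

For a $(k+1)$-plane $\Lambda\subset\mathbb P^{r+k}$, let $B_\Lambda\subset\mathbb G$ be the $m$-dimensional variety of $k$-planes contained in $\Lambda$.

**Lemma 6.1.** *There is no biholomorphism $g$ from an open subset of $\mathbb G$ to one of $\mathcal M$ such that, for more than $2k$ values of $t$, the map $\operatorname{ev}_t\circ g$ has rank at most one on every $B_\Lambda$.*

*Proof.* Suppose that $g$ exists. The tangent spaces of the $B_\Lambda$ through a point span the tangent space of $\mathbb G$. So we can choose a germ $B=g(B_\Lambda)$ on which $du_0\ne0$.

On $B$, the pairwise wedge products of the forms (10) have degree at most $2k$ in $t$. They vanish for more than $2k$ values, hence identically. Each tangent space of $B$ therefore generates a line subsheaf of $\mathcal O(k)^r$ with $k+1$ independent sections. Such a subsheaf is $\mathcal O(k)\otimes e$. Since $du_0\ne0$, the first coordinate of $e$ is nonzero. So $u_0,\dots,u_k$ are coordinates on $B$.

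The identity $du(t)\wedge dv(t)=0$ now gives $\partial_{u_k}v=t^k\partial_{u_0}v$. Iterating,
$$\partial_{u_k}^pv=t^{pk}\,\partial_{u_0}^pv.$$
By (9), the left side has degree exactly $k+1$ in $t$, with leading coefficient $p!$. The right side is divisible by $t^{pk}$. Since $pk>k+1$, this is a contradiction. ∎

**Proof of Theorem B.** For $q\ge k+1$, the space $V_q$ contains $1,t,u,y_i,v$, so it embeds $\mathbb C^n$ in $\mathbb P^{G(q)-1}$. Let $Y_q$ be the closure. The curves of $\mathcal M$ form an $m$-connecting family of rational normal curves of degree $q$ on it.

Suppose that a dominant map $\phi:X_0\dashrightarrow Y_q$ sends general curve sections to members of $\mathcal M$. The images form an $m$-connecting family, so the induced map $g:\mathbb G\dashrightarrow\mathcal M$ is dominant, hence generically étale.

Near a general point of $\mathbb G$, the sections parametrized by $B_\Lambda$ lie on the surface $X_0\cap\Lambda$. Their images also lie on a surface. So $\operatorname{ev}_t\circ g$ has rank at most one on $B_\Lambda$ for all $t$, contradicting Lemma 6.1. In particular, the family is not standard.

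Now let $q\ge h-1$, and suppose that $\phi$ is dominant and has degree at most $q$ on a general section $C$. The functions in $V_q$, pulled back to $C$, have poles bounded by a common effective divisor of degree at most $q$. The function $t$ is nonconstant on $C$, and $t^q\in V_q$. Hence $t$ is a coordinate on $C\cong\mathbb P^1$, and the divisor is $q\cdot\infty$.

The space $V_q$ contains $u,y_i,v,w$, as well as
$$t^{q-k}u,\qquad t^{q-k}y_i,\qquad t^{q-k-1}v,\qquad t^{q-h+1}w.$$
So $u,y_i,v,w$ restrict to polynomials in $t$ of degrees at most $k,k,k+1,h-1$. Thus $\phi(C)$ belongs to $\mathcal M$, which we have just excluded. ∎

For sufficiently divisible $q$, the ring $\bigoplus_jR_{jq}$ is generated by $R_q$. Then (1) gives
$$\deg Y_q=\frac{h\,q^n}{k^{r-1}(k+1)(h-1)}.$$
This proves the optimality in Corollary 2.

## 7. Proof of Theorem C

### Part (a)

Let the web have rank $N+1$. Evaluating the $j$-th components of a basis of abelian relations gives the Poincaré map $\kappa_j:U\to\mathbb P^N$. We use the following results of [PT2, §§1.3–1.4], which hold for every semi-extremal web with $r\ge2$.

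1. Each $\kappa_j$ is a submersion onto a smooth $r$-dimensional germ $Z_j$, and its fibres are the leaves of the $j$-th foliation. In particular, some abelian relation has no zero component.
2. The map $(\kappa_1,\dots,\kappa_m):U\to Z_1\times\dots\times Z_m$ is an isomorphism of germs.
3. The $d$ points $\kappa_j(x)$ are distinct and lie on a unique rational normal curve $\sigma(x)$ of degree $q$.
4. The Zariski closure $X$ of $\bigcup_x\sigma(x)$ is irreducible of dimension $r+1$.

The variety $X$ is nondegenerate, since a hyperplane containing every $Z_j$ would correspond to the zero relation.

**Transversality.** We check that $\sigma(x)$ is not tangent to $Z_j$ at $\kappa_j(x)$, using the counting argument of [CG]. Let $K_j\subset T_x^*U$ be the conormal spaces. For $a=0,1$, any $(r+a)k+1$ of the spaces $K_j^{\otimes a}\otimes\det K_j$ are independent. To isolate one of them, split the others into $r+a$ groups of $k$, and evaluate on $r+a$ vectors, one tangent to all the foliations in each group. By general position, these vectors can have arbitrary images in the remaining normal space.

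Consequently, the values of abelian relations at $x$ span a space of dimension at most $q+1$. Also, the $1$-jet of a relation vanishing at $x$ is determined by any $q-k+1$ of its components, each lying in an $r$-dimensional space. Semi-extremality, which is an open condition, forces these components to take arbitrary values.

Relations vanishing at $x$ are linear forms vanishing on $\sigma(x)$. Their differentials therefore span the cotangent space of $Z_j$. This proves transversality.

**Applying Theorem A.** By transversality and property 2, the evaluation map
$$\{(x,z_1,\dots,z_m):z_i\in\sigma(x)\}\longrightarrow X^m$$
is an immersion of rank $nm$ at the points where $z_i=\kappa_i(x)$. Hence $x\mapsto\sigma(x)$ is an immersion. The Zariski closure $\Sigma$ of its image, in the space of rational normal curves, is an $m$-connecting family.

Since $N+1>G(q)$, Theorem A gives a birational map $\phi:X_0\dashrightarrow X$ which identifies $\mathbb G$ birationally with $\Sigma$. Near a general $x$, we may therefore identify $U$ with an open subset of $\mathbb G$. The map $\phi$ is defined along the corresponding section $C_x$ and maps it isomorphically onto $\sigma(x)$.

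Write $\kappa_j=\phi\circ\chi_j$, with $\chi_j$ holomorphic and $\chi_j(x)\in C_x$. The rank of $\chi_j$ is at least $r$. It cannot be $r+1$ anywhere, since $\phi$ is birational and $\dim Z_j=r$. So $\chi_j$ defines the $j$-th foliation, and its image is a smooth hypersurface germ in $X_0$.

This germ is transverse to $C_x$ in $X_0$, hence to the $k$-plane $x$ in $\mathbb P^{r+k}$. The web is therefore Grassmannian. The converse of Abel's theorem [Gr; PT2, §1.2] states that a Grassmannian web having an abelian relation with no zero component is algebraic Grassmannian. This proves (a).

### Part (b)

Choose distinct $t_1,\dots,t_d\in\mathbb C$, where $d=q+rk+2$. Consider the foliations of $(\mathcal M,0)$ defined by the maps $\operatorname{ev}_{t_j}$. By (10), they form a web of type $(r,m)$.

In a Grassmannian web, each incidence map has rank at most one on $B_\Lambda$, since $\Lambda$ meets each defining germ in a curve. As $d>2k$, Lemma 6.1 shows that our web is nowhere Grassmannian.

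By (10), the $r$-form
$$\Omega(t)=du(t)\wedge dy_1(t)\wedge\dots\wedge dy_{r-2}(t)\wedge dv(t)$$
has degree at most $rk$ in $t$. For $f\in V_q$, the form $f(t,\operatorname{ev}_t)\,\Omega(t)$ thus has degree at most $d-2$. Lagrange interpolation gives the abelian relation
$$\sum_{j=1}^d\frac{f(t_j,\operatorname{ev}_{t_j})}{\prod_{i\ne j}(t_j-t_i)}\,\Omega(t_j)=0.$$
If all its components vanish, then $f$ vanishes at $d>q$ points of every curve of $\mathcal M$, so $f=0$. The rank is therefore at least $G(q)$.

Suppose $q\ge h-1$. Modulo $(u,y,v)^2$, the space $V_q$ contains $t^i$ for $i\le q$, and $t^iu,t^iy_l,t^iv$ for $i\le q-k$. The term $t^{q-k}v$ comes from $t^{q-h+1}w$. These give $(q+1)+r(q-k+1)$ relations with independent $1$-jets at the origin. So the web is semi-extremal, and by (a) its rank is exactly $G(q)$.

If $k\le q\le h-2$, then $G(q)=\pi(q)-1$ by (2). The rank cannot be $\pi(q)$, since the web would then be semi-extremal and (a) would apply. If $q<k$, then $G(q)=\pi(q)$ is the maximal possible rank. The rank is thus $G(q)$ in every case. ∎
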